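\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Jst}{J_{\operatorname{st}}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Green functions of almost complex domains]
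{Green functions of almost complex domains:\\ existence, regularity and loss of smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every strongly pseudoconvex almost complex domain is shown to have a pluricomplex Green function of class $C^{1,1}$ away from the pole. For domains of circular type, we determine exactly when this function comes from the foliation by stationary disks. For sufficiently small deformations of a strongly convex domain it has any prescribed finite regularity, but it fails to be smooth for some arbitrarily small deformations of the ball.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a smoothly bounded, relatively compact domain in an almost complex manifold $(M,J)$ of real dimension $2n\geq4$. Let $p\in D$ and let $r$ be comparable to the distance from $p$. The {\it Green function} of $D$ with pole $p$ is
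\begin{equation}\label{green}
g=\sup\{\,w\in\Psh(D)\ :\ w\leq0,\ \ w\leq\log r+O(1)\,\}.
\end{equation}
For a strongly convex domain of $\bC^n$, Lempert \cite{Le} proved that the stationary disks centered at $p$ form a singular foliation, parametrized by a Riemann map $\Phi:\overline{B^n}\to\overline D$, and that:
\begin{itemize}
\item[a)] these disks are extremal for the Kobayashi metric;
\item[b)] $g=\log|\Phi^{-1}|$, so that $g$ is smooth on $\overline D\setminus\{p\}$;
\item[c)] the kernel of the Levi form of $g$ is an integrable distribution, with the punctured disks as leaves.
\end{itemize}
The foliation survives small non-integrable deformations of the complex structure \cite{CGS,PS1}, and domains carrying such a foliation are said to be {\it of circular type}. However, (a) can then fail \cite{GJ}, and so can (b) \cite{PS}. Patrizio and Spiro recovered (a)--(c) for domains of circular type whose normal form is {\it very nice} and sufficiently close to the standard structure, and (b) for those whose normal form is {\it nice} and sufficiently close to it \cite[Thms.~5.10 and~5.8]{PS}. Our purpose is to find out what remains true when these hypotheses are removed.

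None of them is needed for existence. We prove that {\it on every strongly pseudoconvex domain, and for every pole, $g$ belongs to $C^{1,1}_{\rm loc}(\overline D\setminus\{p\})$, solves the homogeneous Monge--Amp\`ere equation, and satisfies $|dg|\leq C/r$ and $|\nabla^2g|\leq C/r^2$} (Theorem \ref{existence}). This regularity is optimal: even in $\bC^n$, $g$ need not be $C^2$ up to the boundary \cite{BD}. For domains in $\bC^n$ the result is due to Guan \cite{Gu} and B\l ocki \cite{Bl}; see also \cite{GMYZ}. On almost complex manifolds, the Dirichlet problem without poles is treated in \cite{HL,Pl,LZ,Zh}, and real Hessian estimates on compact manifolds in \cite{CTW,Ch}. A disk formula for envelopes such as \eqref{green} is known in real dimension four \cite{DK}. We know of no earlier $C^{1,1}$ result for the Green function of a general non-integrable structure.

For domains of circular type, we give {\it a necessary and sufficient condition for (b), with no smallness assumption, and show that it implies (a)} (Theorem \ref{criterion}). It follows that (a)--(c) hold for every nice domain of real dimension four, and for every very nice domain with pseudoconvex boundary. For nice domains of any dimension they hold exactly when the deformation tensor has norm less than $1$. Niceness itself is not necessary.

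These two results leave open whether Lempert's smoothness theorem extends to all small deformations, for a Green function that may be unrelated to the stationary disks. We answer this question. {\it For each finite $k$, the Green function is of class $C^k$ off the pole for all sufficiently small deformations of a strongly convex domain} (Theorem \ref{stability}). On the other hand, {\it there are structures on the ball, arbitrarily $C^\infty$-close to the standard one, whose Green function is not $C^\infty$ in the punctured ball and has a non-integrable kernel distribution} (Theorem \ref{loss}). Perturbation results in the integrable case, such as \cite{Do,Ya}, rest on families of holomorphic disks, which are therefore unavailable here. We use elliptic regularization instead. For linear degenerate elliptic equations, this method and the phenomenon of finite regularity are found in the work of Kohn and Nirenberg \cite{KN}.

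After the preliminaries of \S\ref{prel}, we treat general strongly pseudoconvex domains in \S\ref{general}, domains of circular type in \S\ref{circular}, and small deformations in \S\ref{small}.

\medskip
\noindent{\it Notation.} We write $\bD$ for the unit disk, $S=\p B^n$, and $\Jst$ for the standard structure of $\bC^n$. All almost complex structures are $C^\infty$. We call $D$ {\it strongly pseudoconvex} if $D=\{\rho<0\}$, where $\rho$ is smooth and strictly plurisubharmonic near $\overline D$ and $d\rho\neq0$ on $\p D$. The letters $c,C$ stand for positive constants that may change from line to line. Statements of \cite{PS} are numbered as in its arXiv version. The function $\log\tau$ of that paper is $2\log|\Phi^{-1}|$.

\section{Preliminaries}\label{prel}

\subsection{Levi forms and normal charts}
Put $d^cu=-du\circ J$. The Levi form of $u$ is
\begin{equation}\label{levi}
\cL_u(\xi)=dd^cu(\xi,J\xi)=\big(\xi^2+(J\xi)^2+J[\xi,J\xi]\big)u ,
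\end{equation}
and $H_u$ denotes the associated $J$-invariant symmetric bilinear form. For a $J$-holomorphic disk $f$, the Laplacian of $u\circ f$ is $\cL_u(f')$, where $f'=\p f/\p\Re\zeta$. Since small disks exist in every direction, we have the following principle.
\begin{itemize}
\item[(P)] {\it If $w$ is plurisubharmonic, $u$ is $C^2$, and $w-u$ has a finite local maximum at $x$, then $\cL_u\geq0$ at $x$.}
\end{itemize}
In coordinates,
\begin{equation}\label{levicoord}
\cL_u(\xi)=D^2u(\xi,\xi)+D^2u(J\xi,J\xi)+du(\Gamma_x(\xi)),
\end{equation}
where $\Gamma_x$ is a vector valued quadratic form, linear in the first derivatives of $J$, with $\Gamma_x(J\xi)=\Gamma_x(\xi)$. Suppose that $J(0)=\Jst$. For $x$ near $0$ set $A_x=\frac12(I-J(x)\Jst)$, so that $J(x)A_x=A_x\Jst$, and
\[
\Theta(x,y)=x+A_xy+\tfrac14\Gamma_x(A_xy).
\]
By \eqref{levicoord}, {\it the standard Levi form of $u\circ\Theta(x,\cdot)$ at $y=0$ is the pull-back by $A_x$ of $\cL_u$ at $x$}. This is the normalization of \cite{DS}, with the base point as a parameter.

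\subsection{Logarithmic poles}
Fix coordinates $z$ centered at $p$ with $J(0)=\Jst$, and a Hermitian metric on $M$ that is Euclidean at $p$. Let $\nabla$ be its Levi-Civita connection and $\det\cL_u$ the product of the $n$ eigenvalues of the Hermitian form $\cL_u$. We take $r=|z|$ near $p$.

By \eqref{levicoord}, the Levi forms of $u$ for $J$ and for $\Jst$ differ by $O(|z||D^2u|+|du|)$. The standard Levi form of $\log|z|$ is nonnegative and vanishes on the radial vector, while that of $|z|$ is at least $|\xi|^2/|z|$. So there is $A_0$ such that, on a fixed punctured ball and for all $A\geq A_0$,
\begin{equation}\label{chirka}
\cL_{\log|z|+A|z|}(\xi)\geq cA\,|\xi|^2/|z|,\qquad \cL_{\log|z|-A|z|}(z)<0 .
\end{equation}
The first of these two functions was introduced by Chirka (see \cite{IR}).

\begin{lem}\label{identify}
Let $D$ be strongly pseudoconvex. Suppose that $u\in\Psh(D)\cap C^2(\overline D\setminus\{p\})$ vanishes on $\p D$, that $u=\log r+O(1)$, and that $\det\cL_u=0$. Then $u=g$.
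\end{lem}
\begin{proof}
By the maximum principle $u\leq0$, so $u\leq g$. If $w$ is as in \eqref{green} and $s>0$, then $(1+s)w+s\rho-u$ tends to $-\infty$ at $p$, has nonpositive upper limit on $\p D$, and has no interior maximum by (P). Hence it is nonpositive. Let $s\to0$.
\end{proof}

We shall use the following existence theorem, but none of the estimates that come with it.

\begin{theo}[{\cite[Thm.~1.1]{Zh}; see also \cite{LZ}}]\label{subsol}
Let $\overline\Omega$ be a compact, smoothly bounded domain in an almost Hermitian manifold, and let $\delta>0$. If $\underline u\in C^\infty(\overline\Omega)$ is strictly plurisubharmonic and $\det\cL_{\underline u}\geq\delta$, there is a strictly plurisubharmonic $u\in C^\infty(\overline\Omega)$ with $\det\cL_u=\delta$ and $u=\underline u$ on $\p\Omega$.
\end{theo}

\section{Green functions of strongly pseudoconvex domains}\label{general}

In this section $D=\{\rho<0\}$ is strongly pseudoconvex.

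\subsection{The approximating problems}
As in \cite{Gu}, we remove a small ball around the pole. Let $\chi$ be a cut-off function, equal to $1$ near $p$ and supported in a ball in $D$ on which \eqref{chirka} holds. Put $\psi_A=\chi\cdot(\log|z|+A|z|)$.

For large $A'$, the function $w_0=\psi_{A_0}+A'\rho$ is strictly plurisubharmonic on $\overline D\setminus\{p\}$. Let $\kappa$ be smooth, convex, constant near $-\infty$, and equal to the identity on a half-line containing the values of $w_0$ on $\{\chi\neq1\}$. For large $A''$,
\[
\underline u=\psi_{A_0}+A''\kappa(w_0)
\]
is strictly plurisubharmonic on $\overline D\setminus\{p\}$. It is a positive multiple of $\rho$ near $\p D$, and equals $\log|z|+A_0|z|+\text{const}$ near $p$.

For small $\e$ let $D_\e=D\setminus\{|z|\leq\e\}$, and choose $0<\delta<\min(\e,\inf_{D_\e}\det\cL_{\underline u})$. Let $u=u_\e$ be the solution on $D_\e$ given by Theorem \ref{subsol}. In this section all constants are independent of $\e$. We have
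\begin{equation}\label{czero}
\underline u\leq u\leq\min(0,\log r+C).
\end{equation}
Indeed, $\underline u-u$ has no interior maximum by the choice of $\delta$, and $u\leq0$ by the maximum principle. By (P) and \eqref{chirka}, the maximum of $u-\log|z|+A_0|z|$ on $\{\e\leq|z|\leq r_0\}$, with $r_0$ small and fixed, is attained on the boundary, where it is at most $C$.

\subsection{Differentiating the equation}
At a given point, let $b_1,\dots,b_n$ be a unitary eigenbasis for $\cL_u$, with eigenvalues $\lambda_j$. Put $\sigma=(\sum\lambda_j^{-1})^{-1}\leq\e^{1/n}$, and let $e$ run through the $2n$ vectors $(\sigma/\lambda_j)^{1/2}b_j$, $(\sigma/\lambda_j)^{1/2}Jb_j$. Then $\sum_e|e|^2=2$. We set
\[
Lw=\sigma\tr(\cL_u^{-1}\cL_w)=\tfrac12\sum_e\cL_w(e),\qquad |dw|_L^2=\sum_e dw(e)^2 .
\]
Thus $Lu=n\sigma$ and $L(F(w))=F'(w)Lw+F''(w)|dw|_L^2$.

Fix $x_0\in D_\e$. By \S2.1 there are coordinates $y$ centered at $x_0$, with bounds uniform in $x_0$, in which $J(0)=\Jst$, $\Gamma_0=0$, and the metric is Euclidean at $0$. In these coordinates $\Theta(0,y)=y$, and $Lw=\sum_eD^2w(e,e)$ at $0$.

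Let $\gamma$ be the geodesic from $x_0$ with initial velocity $\xi$, where $|\xi|\leq1$. For a complex $n\times n$ matrix $B$, put
\[
\Psi_s(y)=\Theta(\gamma(s),y+sBy),\qquad W=\p_s\Psi_s|_{s=0},\qquad V=\nabla_s\p_s\Psi_s|_{s=0}.
\]
Then $W=W_0+By$, where $W_0$ is independent of $B$, has bounded derivatives, and satisfies $W_0(0)=\xi$. The field $V$ vanishes at $0$. It is a polynomial of degree at most two in the real components of $By$, whose coefficients are $C^2$-bounded functions of $y$.

We shall choose $B$ according to the point under examination. This is in the spirit of Krylov's quasiderivatives \cite{Kr}; linear maps are used for a similar purpose in \cite{GMYZ}.

\begin{lem}\label{variation}
At $x_0$,
\[
|L(du(W))|\leq C(1+|B|),\qquad L\big(\nabla^2u(W,W)+du(V)\big)\geq-C(1+|B|)^2 .
\]
\end{lem}
\begin{proof}
Let $M(s)$ be the Hermitian matrix of the standard Levi form of $u\circ\Psi_s$ at $y=0$. It is the pull-back of $\cL_u$ at $\gamma(s)$ by $A_{\gamma(s)}(I+sB)$. Hence
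\[
\log\det M(s)=\log\delta+a(s)+2\log|\det(I+sB)|,
\]
where $a$ is independent of $u$ and $B$ and is bounded in $C^2$. Differentiating at $s=0$,
\[
\tr(M^{-1}M')=O(1+|B|),\qquad \tr(M^{-1}M'')=\tr\big((M^{-1}M')^2\big)+O\big((1+|B|)^2\big),
\]
and the trace on the right is nonnegative. Now $M'(0)$ and $M''(0)$ are the Levi forms at $x_0$ of $du(W)$ and $\nabla^2u(W,W)+du(V)$. Multiply by $\sigma\leq1$.
\end{proof}

\subsection{Interior estimates}

\begin{lem}\label{interior}
{\rm (i)} $\sup_{D_\e}r|du|\leq C(1+\sup_{\p D_\e}r|du|)$.

{\rm (ii)} If $r|du|$ is bounded independently of $\e$, then
\[
\sup_{D_\e}r^2|\nabla^2u|\leq C\big(1+\sup_{\p D_\e}r^2|\nabla^2u|\big).
\]
\end{lem}
\begin{proof}
For each $K>0$ there is a smooth function $\psi$ on $\overline D\setminus\{p\}$, independent of $\e$, such that
\begin{equation}\label{weight}
\psi=\log r+O(1),\quad |d\psi|=O(1/r),\quad L\psi\geq K(1+\beta),\quad\text{where }\beta=|d\psi|_L .
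\end{equation}
Indeed, for large $A$, \eqref{chirka} shows that $L\psi_A-K(1+|d\psi_A|_L)$ is positive near $p$, and hence bounded below on $\overline D$. For large $A$ we also have
\[
Le^{A\rho}-K|de^{A\rho}|_L=Ae^{A\rho}\big(L\rho+A|d\rho|_L^2-K|d\rho|_L\big)\geq c .
\]
So it suffices to add a large multiple of $e^{A\rho}$ to $\psi_A$. Below, $C_0$ denotes constants independent of $K$.

Given $x_0$ and a unit vector $\xi$, let $\ell$ be the complex linear form with $\Re\ell=d\psi(x_0)$, and take $By=\ell(y)\xi$. Then $|B|=|d\psi|$ and $\sum_e|Be|^2=2\beta^2$. Since $W=(1+\ell)\xi+(W_0-\xi)$, its squared length is $|W|^2=|1+\ell|^2+h$, where $h$ is a polynomial in $\ell,\bar\ell$ whose coefficients are $C^2$-bounded and vanish at $0$. Therefore $\log|W|=\log|1+\ell|+h_1$, where at $0$
\[
|dh_1(e)|\leq C_0|e|,\qquad |D^2h_1(e,e)|\leq C_0|e|(|e|+|\ell(e)|).
\]
The function $\log|1+\ell|$ is pluriharmonic for $\Jst$, and its differential at $0$ is $d\psi$. So $\varphi=\log|W|-\psi+\psi(x_0)$ satisfies $\varphi=0$, $|d\varphi|_L\leq C_0$ and $L\varphi\leq(C_0-K)(1+\beta)$ at $x_0$. It follows that
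\begin{equation}\label{super}
L(e^{j\varphi})\leq j(C_0-K)(1+\beta)\quad\text{at }x_0,\qquad j=1,2 .
\end{equation}

(i) Suppose that $e^\psi|du|$ attains its maximum at an interior point $x_0$, and choose $\xi$ with $du(\xi)=|du|$. Then $du(W)\leq|du(x_0)|e^\varphi$ near $x_0$, with equality at $x_0$. By Lemma \ref{variation} and \eqref{super},
\[
-C_0(1+|d\psi|)\leq(C_0-K)(1+\beta)|du| .
\]
For large $K$ this gives $|du|\leq C/r$ at $x_0$, as required.

(ii) Let $\lambda$ be the largest eigenvalue of $\nabla^2u$. Plurisubharmonicity bounds the trace of $\nabla^2u$ below by $-C_0|du|$, so $|\nabla^2u|\leq C_0(\lambda^++|du|)$. It is thus enough to bound $e^{2\psi}\lambda$ at a positive interior maximum $x_0$.

Let $\xi$ be a unit eigenvector for $\lambda(x_0)$. Then $\nabla^2u(W,W)\leq\lambda(x_0)e^{2\varphi}$, with equality at $x_0$. Since $V(0)=0$, at $x_0$ we have
\begin{align*}
L(du(V))&=\sum_e\big(2D^2u(e,DV(e))+du(D^2V(e,e))\big)\\
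&\leq C_0\lambda(1+\beta)+C_0|du|(1+\beta)^2 .
\end{align*}
Together with Lemma \ref{variation} and \eqref{super}, this gives
\[
(2K-C_0)\lambda(1+\beta)\leq C_0(1+|d\psi|)^2+C_0|du|(1+\beta)^2 .
\]
Fix $K$ large. As $|du|$, $|d\psi|$ and $\beta$ are $O(1/r)$, we get $\lambda\leq C/r^2$ at $x_0$.
\end{proof}

\subsection{Boundary estimates}
The barrier in the next proof is adapted from \cite{CKNS,Gu,Pl}.

\begin{lem}\label{bounds}
For small $\e$, one has $r|du|+r^2|\nabla^2u|\leq C$ on $D_\e$.
\end{lem}
\begin{proof}
To each of the two parts $\Sigma$ of $\p D_\e$ we attach a collar $\cK$, with $\p\cK=\Sigma\cup\Sigma'$, and a strictly plurisubharmonic function $\varrho$ without critical points on $\cK$, such that
\begin{equation}\label{collar}
\begin{gathered}
u=\varrho=0\ \text{ and }\ du=a\,d\varrho,\ \ c\leq a\leq C,\quad\text{on }\Sigma,\\
u-\varrho\geq c\quad\text{on }\Sigma'.
\end{gathered}
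\end{equation}

For $\Sigma=\p D$, take a thin collar $\cK=\{-s_0\leq\rho\leq0\}$, and let $\varrho$ be a large multiple of $\rho$. By \eqref{czero}, $u\leq-1$ on some fixed sphere $|z|=r_1$. Outside this sphere $\underline u\leq u\leq h$, where $h$ solves the linear elliptic equation $\tr\cL_h=0$ with $h=-1$ on the sphere and $h=0$ on $\p D$. Hopf's lemma for $h$ gives \eqref{collar}.

For the inner boundary we rescale. Replace $u(z)$ by $u(\e z)-u|_{\{|z|=\e\}}$, pull back $J$ by the same dilation, and multiply the pulled-back metric by $\e^{-2}$. Near $\cK=\{1\leq|z|\leq2\}$ the new structures converge smoothly to the standard ones, and $\det\cL_u=\e^{2n}\delta$. So Lemma \ref{variation} holds there with uniform constants. By \eqref{czero}, $\log|z|\leq u\leq C$ on $\cK$. The function $1-1/|z|$ has negative Levi form in the radial direction, so (P) gives $u\leq2C(1-1/|z|)$. Thus \eqref{collar} holds with $\varrho=(|z|^2-1)/10$.

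By \eqref{collar} and Lemma \ref{interior}(i), $r|du|\leq C$ on $D_\e$. In particular $|du|\leq C$ on both collars. By Lemma \ref{interior}(ii), it remains to bound $\nabla^2u$ on $\Sigma$.

Let $X_1,\dots,X_N$ be vector fields of length at most $1$ spanning $\ker d\varrho$ on $\cK$. At an interior point $x_0$ of $\cK$, apply Lemma \ref{variation} with $\xi=X_i(x_0)$ and
\[
By=\ell(y)\frac{\nabla\varrho}{|\nabla\varrho|^2}(x_0),\qquad \Re\ell=d\varrho\circ D(X_i-W_0)(0).
\]
Then $|B|\leq C$, the field $X_i-W$ vanishes at $0$, and its differential at $0$ is bounded and takes values in $\ker d\varrho$. Expanding $L(du(X_i-W))$ as we did for $V$, we find
\[
|L(X_iu)|\leq C\Big(1+\sum_j|d(X_ju)|_L\Big).
\]
Hence the functions $w_\pm=\pm X_iu+\sum_j(X_ju)^2-A(u-\varrho)$ satisfy
\[
Lw_\pm\geq-C+A(L\varrho-n\sigma)>0
\]
for $A$ large and $\e$ small. By \eqref{collar}, for large $A$ they are nonpositive on $\p\cK$, and therefore on $\cK$. So $|X_iu|\leq A(u-\varrho)$. This bounds, on $\Sigma$, all second derivatives of $u$ in which at least one direction is tangential.

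Finally, let $\nu$ be the unit normal to $\Sigma$. On the complex tangent space of $\Sigma$ we have $\cL_u=a\cL_\varrho\geq c$. All entries of $H_u$ other than $\cL_u(\nu)$ are now bounded. Since $\det\cL_u\leq1$, it follows that $0<\cL_u(\nu)\leq C$. This bounds $\nabla^2u(\nu,\nu)$.
\end{proof}

\subsection{Existence and optimal regularity}

\begin{theo}\label{existence}
Let $D$ be a strongly pseudoconvex almost complex domain and $p\in D$. Then $g\in\Psh(D)\cap C^{1,1}_{\rm loc}(\overline D\setminus\{p\})$, $g=0$ on $\p D$, and
\[
|g-\log r|\leq C,\qquad |dg|\leq C/r,\qquad |\nabla^2g|\leq C/r^2 .
\]
Moreover $(dd^cg+J^*dd^cg)^n=0$ almost everywhere. The function $g$ is the only plurisubharmonic function of the form $\log r+O(1)$ that tends to $0$ at $\p D$ and is maximal on $D\setminus\{p\}$.
\end{theo}
\begin{proof}
By \eqref{czero} and Lemma \ref{bounds}, a sequence of the $u_\e$ converges in $C^1_{\rm loc}(\overline D\setminus\{p\})$ to a function $u_0$ with the stated bounds and boundary values. With $u_0(p)=-\infty$ it is plurisubharmonic on $D$, so $u_0\leq g$.

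Let $w$ be as in \eqref{green} and $s>0$. For small $\e$, the function $(1+s)w+s\rho-u_\e$ has nonpositive upper limit on $\p D_\e$. It has no interior maximum by (P), since the least eigenvalue of $\cL_{u_\e}$ is at most $\e^{1/n}$. Letting $\e\to0$ and then $s\to0$, we get $w\leq u_0$. Hence $g=u_0$.

Let $U\Subset D\setminus\{p\}$, and let $h\in\Psh(U)$ have upper limit at most $g$ on $\p U$. Then $\max(g,h)$, extended by $g$, is one of the functions in \eqref{green}. So $h\leq g$, that is, $g$ is maximal.

Suppose that $g$ has a second order Taylor polynomial $q$ at $x_0$, with $\cL_q(x_0)>0$. For small $\eta>0$, and then small $s$, the function $q+\eta(s^2-2|x-x_0|^2)$ contradicts maximality on the ball $|x-x_0|<s$. Thus $\det\cL_g=0$ almost everywhere, which is the stated equation.

If $\tilde g$ is another function as in the last assertion, then $\tilde g\leq g$. For $s>0$ we have $(1+s)g-s\leq\tilde g$ near $p$ and near $\p D$, hence everywhere by maximality. So $\tilde g=g$.
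\end{proof}

\section{Green functions and extremal disks in domains of circular type}\label{circular}

\subsection{Riemann maps and normal forms}

\begin{definition}
A {\it Riemann map} of $D$ centered at $p$ is a homeomorphism $\Phi:\overline{B^n}\to\overline D$ with $\Phi(0)=p$, which is a diffeomorphism away from $0$ and satisfies:
\begin{itemize}
\item[i)] the disks $f_v(\zeta)=\Phi(\zeta v)$ are $J$-holomorphic, and $f_v(\zeta)$ is smooth in $(\zeta,v)\in\overline\bD\times S$;
\item[ii)] $\Phi_0(\zeta v)=\zeta f_v'(0)$ is a diffeomorphism of $\bC^n\setminus\{0\}$ onto $T_pM\setminus\{0\}\simeq\bC^n\setminus\{0\}$.
\end{itemize}
It is {\it normalized} if $f_v'(0)$ is a positive multiple of $v$ for every $v$.
\end{definition}

The generalized Riemann map of a domain of circular type \cite[Def.~3.1]{PS} is a normalized Riemann map in this sense. We shall not need the stationarity of its disks.

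By means of $\Phi(e^tv)$, we identify $\overline D\setminus\{p\}$ with the cylinder $\cC=(-\infty,0]\times S$, endowed with the product metric. Thus $t=\log|\Phi^{-1}|$, and the pulled-back structure, still written $J$, is the {\it normal form} of \cite{PS}. Put
\[
R=\p_t,\qquad T=\Jst R=JR,\qquad \cZ=\langle R,T\rangle,\qquad \theta=d^ct,
\]
and let $\cH$ be the standard complex tangent distribution of the spheres. We use finitely many charts $(t,\vartheta,w)$ in which $T=\p_\vartheta$ and $w$ are coordinates on $\bC P^{n-1}$.

In the chart $z$ we have $\Phi(e^tv)=e^tF(e^t,v)$, with $F$ smooth and $F(0,v)=f_v'(0)$. So, in logarithmic polar coordinates on both sides, $\Phi$ differs from $\Phi_0$ by $O(e^t)$. Therefore $t=\log r+O(1)$ and
\begin{equation}\label{asympt}
J=\Phi_0^*\Jst+O(e^t)\quad\text{on }\cC,\text{ with all derivatives.}
\end{equation}
Note that $\Phi_0^*\Jst$ is invariant under the flows of $R$ and $T$.

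\subsection{A necessary and sufficient condition}
The disk $f_v$ is {\it extremal} if $\lambda\leq1$ for every $J$-holomorphic $f:\bD\to D$ with $f(0)=p$ and $f'(0)=\lambda f_v'(0)$, $\lambda>0$.

\begin{theo}\label{criterion}
For any Riemann map the following are equivalent:
\begin{itemize}
\item[1)] $t$ is the Green function with pole $p$;
\item[2)] $t$ is plurisubharmonic;
\item[3)] the level sets of $t$ are $J$-pseudoconvex and
\begin{equation}\label{CR}
(\Lie_R\theta)\circ J=\Lie_T\theta .
\end{equation}
\end{itemize}
If they hold, every $f_v$ is extremal. If in addition the level sets in $D$ are strongly pseudoconvex, then $\ker H_t=\cZ$ in $D\setminus\{p\}$, and $f_v$ is the only extremal disk in its direction.
\end{theo}
\begin{proof}
If $w$ is as in \eqref{green}, then $w\circ f_v-\log|\zeta|$ is subharmonic on the punctured disk and bounded above, hence nonpositive. So $g\leq t$ always, and (2) implies (1). Conversely, an upper semicontinuous supremum of plurisubharmonic functions is plurisubharmonic, so (1) implies (2).

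Since $\theta(R)=0$ and $\theta(T)=1$, Cartan's formula gives
\[
2H_t(R,Y)=d\theta(R,JY)+d\theta(Y,T)=(\Lie_R\theta)(JY)-(\Lie_T\theta)(Y).
\]
Also $\cL_t(R)=0$. Hence $H_t\geq0$ if and only if $H_t(R,\cdot)=0$ and $H_t\geq0$ on the complement $\ker dt\cap\ker\theta$ of $\cZ$. This proves that (2) and (3) are equivalent, as well as the assertion on $\ker H_t$.

Assume (2), and let $f(0)=p$, $f'(0)=\lambda f_v'(0)$. Near $p$ we have $t=\log|\Phi_0^{-1}(z)|+o(1)$. So $t\circ f-\log|\zeta|$ extends to a subharmonic function on $\bD$, with value $\log\lambda$ at $0$. It is nonpositive by the maximum principle, whence $\lambda\leq1$.

If $\lambda=1$, then $t\circ f=\log|\zeta|$, so that $f'\in\ker H_t$ for $\zeta\ne0$. When this kernel is $\cZ$, the map $\Phi^{-1}\circ f$ takes values in one complex line, is holomorphic, and has modulus $|\zeta|$. Comparing derivatives at $0$ gives $f=f_v$.
\end{proof}

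\subsection{Nice and very nice domains}
Following \cite{PS}, the normal form is {\it nice} if $\cH$ is $J$-invariant. Its {\it deformation tensor} $\phi:\cH^{01}\to\cH^{10}$, where defined, is the map whose graph is the $(-i)$-eigenspace of $J|_\cH$. The normal form is {\it very nice} if moreover $\Lie_{R+iT}\phi=0$ \cite[Prop.~4.7]{PS}.

Let $\omega$ be the form $dd^ct$ computed with $\Jst$. For $Y\in\cH^{01}$ and $X=\Re(Y+\phi Y)$, the number $\omega(X,JX)$ is a positive multiple of $|Y|^2-|\phi Y|^2$. So the form $\omega(X,JX)$ is nonnegative (resp.\ positive definite) on $\cH$ exactly when $\phi$ is defined and its operator norm satisfies $\|\phi\|\leq1$ (resp.\ $\|\phi\|<1$).

\begin{cor}\label{nice}
Let $D$ be a nice domain of circular type. Property {\rm(b)} holds if and only if $\|\phi\|\leq1$ everywhere, and it implies {\rm(a)}. Properties {\rm(a)--(c)} hold together if and only if $\|\phi\|<1$ at each point of $D\setminus\{p\}$. This is always the case if $n=2$. If $D$ is very nice, it is the case if and only if $\p D$ is pseudoconvex.
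\end{cor}
\begin{proof}
For a nice normal form $\theta$ vanishes on $\cH$, so it is the same as for $\Jst$. Hence both sides of \eqref{CR} vanish, and $\cL_t(X)=\omega(X,JX)$. The first two assertions now follow from Theorem \ref{criterion}.

If $n=2$, then $\omega$ is an area form on $\cH$. So $\omega(X,JX)\neq0$ for $0\neq X\in\cH$, and its sign is constant on $\cC$. The sign is positive at a point where a small level set of $t$ touches a sphere $\{r=\text{const}\}$ from inside.

Let $D$ be very nice. Identify $\cH_{\zeta v}$ with $\cH_v$ by multiplication by $\zeta$, which does not change operator norms. Then $\phi_{\zeta v}$ is holomorphic in $\zeta\neq0$. Since $\Phi$ is normalized, $\Phi_0$ induces the identity on $\bC P^{n-1}$, so $\phi_{\zeta v}\to0$ as $\zeta\to0$ by \eqref{asympt}. If $\p D$ is pseudoconvex, then $\|\phi\|\leq1$ for $|\zeta|=1$, and the Schwarz lemma gives $\|\phi_{\zeta v}\|\leq|\zeta|$. The converse follows by continuity.
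\end{proof}

\begin{example}
{\it For $n\geq3$, a nice strongly pseudoconvex domain can violate {\rm(b)}.} Take a unitary frame $(e_j)$ of $\cH^{10}$ near a point $x_0\in B^n\setminus\{0\}$, and a bump function $0\leq\chi\leq1$ supported there and equal to $1$ only at $x_0$. Put $\phi\bar e_1=\lambda\chi e_2$ and $\phi\bar e_j=0$ for $j>1$. As $\phi\bar\phi=0$, this defines an almost complex structure for every $\lambda$. It is a nice normal form by \cite[Remark~3.9]{PS}.

For $\lambda=1$, the Levi form of $|z|^2=e^{2t}$ is positive definite except at $x_0$. Adding to $|z|^2-1$ a small multiple of a test function that is strictly plurisubharmonic near $x_0$, we get a strictly plurisubharmonic defining function. It remains so for $\lambda$ slightly greater than $1$, and then $\|\phi_{x_0}\|>1$.
\end{example}

\begin{example}\label{notnice}
{\it Niceness is not necessary for {\rm(a)--(c)}.} On $\overline{B^2}$ put $\alpha=z_2dz_1-z_1dz_2$. For small real $\lambda\neq0$, let $J$ have the $(1,0)$-forms $dz_j-\lambda z_j\bar\alpha$, $j=1,2$. Since $\alpha$ vanishes on the lines through $0$, the identity is a Riemann map.

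The forms $\alpha$ and $|z|^{-2}\sum\bar z_jdz_j+\lambda(\alpha-\bar\alpha)$ are of type $(1,0)$, and the second has real part $dt$. So $\theta=\theta_{\rm st}+2\lambda\Im\alpha$, which does not vanish on $\cH$. Thus $J$ is not nice. But both sides of \eqref{CR} equal $4\lambda\Re\alpha$, and the spheres are strongly pseudoconvex for small $\lambda$. Theorem \ref{criterion} therefore gives (a)--(c) for the straight disks.
\end{example}

\section{Small deformations}\label{small}

\subsection{Regularity of finite order}
Call a Riemann map {\it regular} if $t$ is plurisubharmonic and $\cL_t(X)\geq c|X|^2$ for $X\in\cH$, in the metric of $\cC$. Nice normal forms with $\sup\|\phi\|<1$ are regular, and so is Example \ref{notnice}.

Lempert's map of a smooth strongly convex domain, with any center, is regular too. Indeed, in that case $t$ is plurisubharmonic \cite{Le} and $H_t=dd^ct(\cdot,J\cdot)$. The closed form $dd^ct$ has $R$ and $T$ in its kernel, so it is invariant under their flows. It is nondegenerate modulo $\cZ$ along $\p D$, hence uniformly so on $\cC$. Finally, $J$ is bounded by \eqref{asympt}.

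\begin{theo}\label{stability}
Let $(D,J_0)$ be strongly pseudoconvex, with a regular Riemann map centered at $p$, and let $k\geq3$. There are $\e_k,C_k>0$ with the following property. If $\|J-J_0\|_{C^{k+1}(\overline D)}\leq\e\leq\e_k$, then the Green function $g$ of $(D,J)$ with pole $p$ belongs to $C^{k-1,1}_{\rm loc}(\overline D\setminus\{p\})$, its Levi form has complex rank $n-1$ everywhere, and
\[
\|g-t\|_{C^{k-1,1}(\cC)}\leq C_k\,\e^{1/k}.
\]
\end{theo}

We first set up the proof. Constants may depend on $D$, $J_0$, $\Phi$ and $k$. After applying a diffeomorphism that is linear near $p$, is the identity near $\p D$, and is $O(\e)$-close to the identity, we may assume that $J(p)=J_0(p)$. Then on $\cC$
\begin{equation}\label{close}
J-J_0=O(\e e^t),\quad\text{with derivatives up to order }k+1 .
\end{equation}
Levi forms are taken with respect to $J$. Put
\[
\cS[u]=\inf\{\cL_u(\xi):\xi\in R+\cH\}.
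\]
Let $\Delta$ be the Laplacian of $\cC$. For $N\geq2$ and $\delta=\e e^{-N}$, consider the problem
\begin{equation}\label{reg}
\cS[t+\psi]+\delta\Delta\psi=0\ \text{ on }\cC_N=[-N,0]\times S,\qquad \psi=0\ \text{ on }\p\cC_N .
\end{equation}
For a smooth solution set
\[
Q=\sum_{l=1}^k|\nabla^l\psi|^2,\qquad m=\max\sqrt Q .
\]
In the next two lemmas we assume $m,\e\leq m_0$, where $m_0$ is small. {\it Neither $m_0$ nor any other constant depends on $N$.}

In a chart $(t,\vartheta,w)$ let $Y_0=R$, and let $Y_1,\dots,Y_{2n-2}$ be a frame of $\cH$ whose coefficients depend only on $w$. Put
\[
P_{ij}u=H_u(Y_i,Y_j),\qquad h_{ij}=P_{ij}(t+\psi).
\]
By \eqref{close}, the coefficients of $P_{ij}$ differ by $O(\e e^t)$ in $C^k$ from those of the operators $P^0_{ij}$ defined by $J_0$. Polarizing \eqref{levi}, and using \eqref{asympt} for $J_0$, we get
\begin{equation}\label{structure}
P^0_{00}=R^2+T^2,\qquad P^0_{0j}=Y_jR+(J_0Y_j)T+V_j\quad(j\geq1),
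\end{equation}
where the vector field $V_j=\frac12([T,J_0Y_j]+J_0[R,J_0Y_j])$ is $O(e^t)$ with all derivatives. By regularity, $P^0_{0j}t=0$ for all $j$, and the matrix $h'=(h_{ij})_{i,j\geq1}$ is uniformly positive definite.

The infimum defining $\cS[t+\psi]$ is therefore attained at a unique vector $\xi=\sum\mu^iY_i$, with $\mu^0=1$. Writing $b=(h_{0j})_{j\geq1}$, we have
\begin{equation}\label{schur}
\sum_i\mu^ih_{ij}=0\ \ (j\geq1),\qquad \cS[t+\psi]=\sum_{i,j}\mu^i\mu^jh_{ij}=h_{00}-b^{\top}h'^{-1}b .
\end{equation}
The linearization of \eqref{reg} is the elliptic operator
\[
Lu=\cL_u(\xi)+\delta\Delta u,\qquad\text{and we put}\quad |du|_L^2=du(\xi)^2+du(J\xi)^2+\delta|du|^2 .
\]
For $l\in\{k-1,k\}$ let
\[
G_l=\sum_{1\leq|\alpha|\leq l}|d\,\p^\alpha\psi|_L^2,\qquad E_l=\sqrt{G_l}+(m+\e)e^t+\sqrt\delta .
\]
The next lemma says that the errors made in differentiating \eqref{reg} are quadratic in the derivatives that $L$ controls.

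\begin{lem}\label{key}
For $1\leq|\alpha|\leq l$, one has $|L\p^\alpha\psi|\leq C(E_l^2+\e e^t)$. For a fixed smooth function $q$ of $w$ alone, $|dq|_L\leq CE_l$ and $m|Lq|\leq C(E_l^2+\e e^t)$.
\end{lem}
\begin{proof}
Write $E=E_l$ and $\mu'=(\mu^j)_{j\geq1}$. Since $\xi-R$ and $J\xi-T$ are $O(|\mu'|+\e e^t)$,
\[
|R\p^\beta\psi|+|T\p^\beta\psi|\leq C\sqrt{G_l}+Cm(|\mu'|+\e e^t),\qquad 1\leq|\beta|\leq l-1 .
\]
By \eqref{structure} and \eqref{schur}, $|\mu'|\leq C|b|\leq CE+Cm|\mu'|$. So, for $m_0$ small, $\mu'$ and the above derivatives $R\p^\beta\psi$, $T\p^\beta\psi$ are $O(E)$.

The assertions on $q$ follow. Indeed $Rq=Tq=0$, $P_{00}q=O(\e e^t)$ and $P_{0j}q=O(e^t)$. Thus $|dq|_L=O(E)$ and $Lq=O(\e e^t+Ee^t+E^2)$, while $me^t\leq E$.

Expand $\p^\alpha h_{ij}$, for $|\alpha|\leq l$, by the Leibniz rule. Call a term {\it low} if it contains no derivative of $\psi$ of order greater than $l$. By \eqref{structure} and the bounds just obtained:
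\begin{itemize}
\item[$(*)$] the low part of $\p^\alpha h_{ij}$ is $O(1)$; that of $\p^\alpha h_{0j}$, $j\geq1$, is $O(E)$, and the same holds for $\p^\alpha h_{0j}-P_{0j}\p^\alpha\psi$; that of $\p^\alpha h_{00}-P_{00}\p^\alpha\psi$ is $O(\e e^t)$.
\end{itemize}
All terms of $\p^\beta h_{ij}$ are low if $|\beta|\leq l-2$. If $|\beta|=l-1$, the part of $\sum_i\mu^i\p^\beta h_{ij}$ that is not low equals
\[
D^2\p^\beta\psi(\xi,Y_j)+D^2\p^\beta\psi(J\xi,JY_j)=O(\sqrt{G_l}),
\]
by \eqref{levicoord}. Hence
\begin{equation}\label{row}
\sum_i\mu^i\p^\beta h_{ij}=O(E)\qquad(j\geq1,\ |\beta|\leq l-1).
\end{equation}
Differentiating the first identity in \eqref{schur}, and using \eqref{row} and induction on $|\beta|$, we obtain
\begin{equation}\label{mu}
\p^\beta\mu'=O(E)\qquad(|\beta|\leq l-1).
\end{equation}

By \eqref{schur}, $\p\cS=\sum\mu^i\mu^j\p h_{ij}$ for each first order derivative $\p$, where $\cS=\cS[t+\psi]$. So $\p^\alpha\cS-\sum\mu^i\mu^j\p^\alpha h_{ij}$ is a linear combination of expressions
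\[
\p^\gamma\mu^j\sum_i\p^{\gamma'}\mu^i\,\p^\beta h_{ij},\qquad j\geq1,\quad\beta,\gamma\neq0,\quad\beta+\gamma+\gamma'=\alpha .
\]
The first factor is $O(E)$ by \eqref{mu}. The sum over $i$ is also $O(E)$: by \eqref{row} if $\gamma'=0$, and by \eqref{mu} otherwise, since then $\p^{\gamma'}\mu^0=0$ and $|\beta|\leq l-2$. Thus
\[
\p^\alpha\cS=\sum\mu^i\mu^j\p^\alpha h_{ij}+O(E^2).
\]

Next consider $\sum\mu^i\mu^j(\p^\alpha h_{ij}-P_{ij}\p^\alpha\psi)$. Its low part is $O(E^2+\e e^t)$ by $(*)$. Other terms occur only when $|\alpha|=l$ and exactly one derivative $\p$ falls on the second order coefficients. They are constant multiples of
\[
D^2\p^\beta\psi\Big(\xi,\sum_j\mu^j\p Y_j\Big)+D^2\p^\beta\psi\Big(J\xi,\sum_j\mu^j\p(JY_j)\Big),\qquad|\beta|=l-1 .
\]
This is $O(E^2)$, because $\p Y_0=0$ and $\p(JY_0)=O(\e e^t)$. Therefore
\[
\p^\alpha\cS=\cL_{\p^\alpha\psi}(\xi)+O(E^2+\e e^t).
\]
Finally, $\delta[\p^\alpha,\Delta]\psi=O(\sqrt{\delta G_l}+\delta)=O(E^2)$. Applying $\p^\alpha$ to \eqref{reg} concludes the proof.
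\end{proof}

\begin{lem}\label{apriori}
One has $|\psi|\leq C\e$ and $m\leq C\e^{1/k}$.
\end{lem}
\begin{proof}
By \eqref{schur} with $\psi=0$, we have $\cS[t]=O(\e e^t)$. For $\chi=A\e(1-e^t)$,
\[
\cL_{t\pm\chi}=(1\mp A\e e^t)\cL_t\mp A\e e^t\big(dt^2+(d^ct)^2\big),
\]
and $dt=1$ on $R+\cH$. So, for $A$ large and $A\e<1$, we have $\cS[t+\chi]<0<\cS[t-\chi]$. Also $\Delta\chi<0$. By \eqref{reg}, $\psi-\chi$ has no interior maximum and $\psi+\chi$ has no interior minimum. Hence $|\psi|\leq A\e$. Interpolation on pieces of $\cC_N$ of unit length gives
\begin{equation}\label{interp}
\|\psi\|_{C^{k-1}}\leq C\e^{1/k}.
\end{equation}

Since $Lt=O(m+\e)$ and $|dt|_L\geq1$, we have $Le^{\pm t}\geq\frac12e^{\pm t}$. Locally, $Q$ is a positive definite quadratic form in the $\p^\alpha\psi$, $1\leq|\alpha|\leq k$, with coefficients depending only on $w$. By Lemma \ref{key}, and because $\delta\leq\e e^t$,
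\[
LQ\geq cG_k-Cm(E_k^2+\e e^t)\geq-C(m^3+\e)e^t
\]
when $m_0$ is small. The maximum principle for $Q+2C(m^3+\e)e^t$ gives
\begin{equation}\label{reduce}
m^2\leq\max_{\p\cC_N}Q+C(m^3+\e).
\end{equation}

To estimate $Q$ on the boundary, fix finitely many $T$-invariant vector fields spanning the tangent bundle of $S$. Let $\varphi$ be obtained by applying $k-1$ of them to $\psi$. Then $\varphi=0$ on $\p\cC_N$, and $|\varphi|\leq C\e^{1/k}$ by \eqref{interp}. Locally $\varphi$ is a sum of terms $q(w)\p^\alpha\psi$ with $1\leq|\alpha|\leq k-1$. Since $G_{k-1}\leq Cm^2$, Lemma \ref{key} with $l=k-1$ gives $|L\varphi|\leq C(m^2+\e)$.

Put $\eta=\e^{1/k}+m^2$. Compare $\pm\varphi$ with $C\eta(1-e^t)$ on $-1\leq t\leq0$, and with $C\eta(1-e^{-t-N})$ on $-N\leq t\leq1-N$. We get $|R\varphi|\leq C\eta$ on $\p\cC_N$. So all derivatives of $\psi$ of order at most $k$, with at most one $t$-derivative, are $O(\eta)$ there.

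By \eqref{structure} and \eqref{schur}, equation \eqref{reg} can be written
\[
(1+\delta)R^2\psi+T^2\psi+\delta\Delta_S\psi=b^\top h'^{-1}b-(P_{00}-P_{00}^0)(t+\psi),
\]
and the right side is $O(m^2+\e)$ in $C^{k-2}$. Induction on the number of $t$-derivatives now gives $Q\leq C\eta^2$ on $\p\cC_N$. By \eqref{reduce}, $m^2\leq C(\e^{2/k}+m^3)$. For $m_0$ small the last term is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Put $A_\lambda=I-\frac\lambda2(I+JJ_0)$ and $J_\lambda=A_\lambda J_0A_\lambda^{-1}$ for $0\leq\lambda\leq1$. These structures join $J_0$ to $J$ and satisfy \eqref{close} uniformly. Choose $\e_k$ so small that $\rho$ is strictly $J$-plurisubharmonic and that Lemma \ref{apriori} gives $m\leq m_0/2$.

Fix $N$, and consider the set of $\lambda$ for which problem \eqref{reg} for $J_\lambda$ has a smooth solution with $m<m_0$. It contains $0$, with $\psi=0$. It is open by the implicit function theorem and elliptic regularity, since $L$ is uniformly elliptic and has no term of order zero. It is closed by Lemma \ref{apriori} and Schauder estimates, since $k\geq3$. So it contains $1$.

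As $N\to\infty$, a sequence of these solutions converges in $C^{k-1}_{\rm loc}(\cC)$ to a function $\psi$ with
\[
\|\psi\|_{C^{k-1,1}(\cC)}\leq C\e^{1/k},\qquad \psi|_{t=0}=0,\qquad \cS[t+\psi]=0 .
\]
The form $\cL_{t+\psi}$ is positive definite on $\cH$, nonnegative on the real hyperplane $\bR R+\cH$, and zero at $\xi$. Every complex line meets this hyperplane nontrivially. So the form is nonnegative, and its complex rank is $n-1$. By Lemma \ref{identify}, $t+\psi=g$.
\end{proof}

\subsection{Loss of smoothness}
We now show that no single neighborhood of $\Jst$ works for all $k$ in Theorem \ref{stability}. The obstruction is a resonance in the Taylor expansion of $g$ along one disk.

\begin{theo}\label{loss}
For every $n\geq2$ there is a sequence of almost complex structures on $\bC^n$, equal to $\Jst$ outside a fixed compact subset of $B^n\setminus\{0\}$ and converging to $\Jst$ in $C^\infty$, for each of which the Green function $g$ of $B^n$ with pole $0$ has the following properties:
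\begin{itemize}
\item[i)] $g\notin C^\infty(B^n\setminus\{0\})$;
\item[ii)] $\ker H_g$ is a non-integrable distribution of complex lines.
\end{itemize}
\end{theo}
\begin{proof}
{\it Step 1: the structures.} Fix a real function $b\not\equiv0$ in $C_c^\infty((-2,-1))$. Let $\Lambda>0$ be the minimum of $\int_{-2}^0\varphi'^2\big/\int_{-2}^0b^2\varphi^2$ over the functions with $\varphi(0)=0$. There is a minimizer $\varphi_*$, positive on $[-2,0)$, with
\begin{equation}\label{eigen}
\varphi_*''+\Lambda b^2\varphi_*=0,\qquad\varphi_*'(-2)=\varphi_*(0)=0 .
\end{equation}
For a large integer $k$, define $\e>0$ and the functions $q(s)$, $a_0(s)$ by
\[
k(k+1)\e^2=\Lambda,\qquad(\log q)''=\e^2b^2,\quad q'(-2)=0,\quad q(0)=\tfrac12,\qquad a_0=\e bq .
\]
On $\{z_1\neq0\}$ write
\[
z_1=e^{s+i\vartheta},\qquad w=(z_2,\dots,z_n)/z_1,\qquad x=|w|^2,
\]
so that $t=s+\frac12\log(1+x)$. Let $\chi(x)$ be a cut-off function, equal to $1$ near $0$ and to $0$ for $x\geq\frac12$. For $\eta\in\{0,1\}$ put
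\[
a(s,x)=a_0(s)(1+\eta x^{k-1})\chi(x),\qquad A(s,x)=2\int_{-\infty}^sa(s',x)\,ds' .
\]
Let $J_{k,\eta}$ be the structure whose $(1,0)$-vectors are spanned by
\[
Z=\p_s-i\p_\vartheta,\qquad E_j=\p_{w_j}+A\,\bar w_j\,\p_\vartheta\quad(1\leq j\leq n-1).
\]
It is standard where $s\leq-2$ or $x\geq\frac12$, so it extends smoothly to $\bC^n$. As $k\to\infty$, $J_{k,\eta}\to\Jst$ in $C^\infty(\overline{B^n})$.

\smallskip
{\it Step 2: the reduced equation.} By Theorem \ref{stability}, for large $k$ the Green function $g$ of $J_{k,\eta}$ is such that $g-t$ is as small as we wish in $C^{12}(\cC)$. The group $U(1)\times U(n-1)$ preserves $J_{k,\eta}$, and hence $g$. So $g=U(s,x)$. By Whitney's theorem on even functions \cite{Wh}, $U$ is of class $C^6$ up to $x=0$, and it is $C^\infty$ in the interior if $g$ is. The $C^2$-smallness of $g-t$ gives
\begin{equation}\label{Ux}
c\leq U_x\leq C,\qquad c\leq(xU_x)_x\leq C\qquad(0\leq x\leq1).
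\end{equation}

The Hermitian form of $\cL_g$ is $h(X,\bar Y)=X\bar Yg-[X,\bar Y]^{0,1}g$. We have
\[
[Z,\bar E_j]=2aw_j\p_\vartheta,\qquad[E_j,\bar E_l]=0,\qquad(\p_\vartheta)^{0,1}=-\tfrac i2\bar Z .
\]
Therefore
\begin{gather*}
h(Z,\bar Z)=U_{ss},\qquad h(Z,\bar E_j)=w_j(U_{sx}+iaU_s),\\
h(E_j,\bar E_l)=\delta_{jl}U_x+\bar w_jw_lU_{xx}.
\end{gather*}
The equation $\det\cL_g=0$ and the boundary condition become
\begin{equation}\label{reduced}
U_{ss}\,(xU_x)_x=x\,(U_{sx}^2+a^2U_s^2),\qquad U\big(-\tfrac12\log(1+x),x\big)=0 .
\end{equation}
In particular $U_{ss}(s,0)=0$. Since $U(s,0)-s$ is bounded and $U(0,0)=0$, we get $U(s,0)=s$.

\smallskip
{\it Step 3: the two ends.} Where $s\leq-2$ or $s\geq-1$ we have $a=0$. There \eqref{reduced} says that $G(s,y)=U(s,e^y)$ has degenerate Hessian, with $G_{yy}>0$. Put
\[
\nu=-G_{sy}/G_{yy}=-U_{sx}/(xU_x)_x,\qquad X=\p_s+\nu\p_y .
\]
Then $XG_s=XG_y=0$, and differentiating these identities in $y$ gives $X\nu=0$. So along the integral curve of $X$ through $(s_0,x_0)$,
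\begin{equation}\label{lines}
\begin{gathered}
x=x_0e^{\nu(s_0,x_0)(s-s_0)},\\
U=U(s_0,x_0)+(s-s_0)(U_s+\nu xU_x)(s_0,x_0).
\end{gathered}
\end{equation}
As $G_y=xU_x$ is constant on this curve, \eqref{Ux} gives $x_0/C\leq x\leq Cx_0$ along it, when $x_0$ is small.

Take $s_0=-2$ and let $s\to-\infty$. It follows that $\nu=0$ and then, as $U-s$ is bounded, that $U_s=1$. Thus
\begin{equation}\label{neumann}
U_s(-2,x)=1\quad\text{for all small }x\geq0 .
\end{equation}
Now take $s_0=-1$. For small $x_0$ the curves \eqref{lines} run up to $\p B^n$ and cross it transversally. The map $(s,x_0)\mapsto(s,x)$ is a diffeomorphism near $[-1,1]\times\{0\}$ in the half-plane $x_0\geq0$. So \eqref{lines} shows that {\it if $g\in C^\infty(B^n\setminus\{0\})$, then $U$ extends smoothly to a neighborhood of $[-2,0]\times\{0\}$ in $\{x\geq0\}$.}

\smallskip
{\it Step 4: the first coefficient, and {\rm(ii)}.} Let $u_1(s)=U_x(s,0)$. By \eqref{reduced} and \eqref{neumann},
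\[
(\log u_1)''=a_0^2/u_1^2,\qquad u_1'(-2)=0,\qquad u_1(0)=\tfrac12 .
\]
The function $q$ solves the same problem. By \eqref{Ux}, $\varphi=\log(u_1/q)$ satisfies $|\varphi''|\leq C\e^2|\varphi|$, with $\varphi'(-2)=\varphi(0)=0$. Hence $u_1=q$ for large $k$.

The kernel of $h$ is spanned by
\[
K=Z-\gamma\sum w_jE_j,\qquad \gamma=(U_{sx}+iaU_s)/(xU_x)_x .
\]
On $x=0$, $\gamma$ equals $\gamma_0=(q'+ia_0)/q$. A direct computation gives
\[
[K,\bar K]=\gamma_0'\sum w_j\p_{w_j}-\bar\gamma_0'\sum\bar w_j\p_{\bar w_j}+O(|w|^2).
\]
If this vector is a combination of $K$ and $\bar K$, its $\p_s$ and $\p_\vartheta$ components show that the coefficients are $O(|w|^2)$. Since $\Re\gamma_0'=\e^2b^2$, this is impossible where $b(s)\neq0$ and $w\neq0$ is small. So (ii) holds for both values of $\eta$.

\smallskip
{\it Step 5: the resonance.} Suppose that the Green functions of $J_{k,0}$ and $J_{k,1}$ are both smooth in $B^n\setminus\{0\}$. By Step 3, each has a Taylor expansion $U\sim s+\sum_{j\geq1}u_j(s)x^j$ with $u_j\in C^\infty([-2,0])$. For $2\leq j\leq k$, the coefficient of $x^j$ in \eqref{reduced} gives
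\begin{equation}\label{taylor}
q\,u_j''-2j\,q'u_j'+j^2q''u_j=F_j+2\eta\,a_0^2\,\delta_{jk},
\end{equation}
where $F_j$ is an expression in $a_0,u_1,\dots,u_{j-1}$ and their derivatives, not involving $\eta$. By \eqref{neumann}, $u_j'(-2)=0$. The boundary condition in \eqref{reduced} determines $u_j(0)$ from $u_1,\dots,u_{j-1}$.

Suppose that the two expansions agree below order $j$, which is true for $j=2$. Write the difference of their $j$-th coefficients, for $\eta=1$ and $\eta=0$, as $q^j\varphi$. The left side of \eqref{taylor}, evaluated on $q^j\varphi$, equals
\[
q^{j+1}\big(\varphi''+j(j+1)(\log q)''\varphi\big).
\]
Hence
\[
\varphi''+j(j+1)\e^2b^2\varphi=2a_0^2q^{-k-1}\delta_{jk},\qquad\varphi'(-2)=\varphi(0)=0 .
\]
If $j<k$, then $j(j+1)\e^2<\Lambda$, and integration against $\varphi$ gives $\varphi=0$. So the induction reaches $j=k$. Integrating against $\varphi_*$ and using \eqref{eigen}, we obtain
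\[
0=2\int_{-2}^0a_0^2\,q^{-k-1}\varphi_*\,ds>0,
\]
a contradiction. Thus, for each large $k$, one of $J_{k,0}$ and $J_{k,1}$ satisfies (i).

It remains to arrange compact support. Let $\kappa(s)$ be smooth, equal to $0$ for $s\leq-1$ and to $1$ for $s\geq-\frac12$. The diffeomorphism
\[
\vartheta\mapsto\vartheta+\kappa(s)\int_x^\infty A(0,x')\,dx'
\]
preserves $B^n$, is the identity near $0$, and tends to the identity as $k\to\infty$. It carries $J_{k,\eta}$ to a structure that is standard outside the compact set $\{-2\leq s\leq-\frac12,\ x\leq\frac12\}\subset B^n\setminus\{0\}$.
\end{proof}

\subsection{Concluding remarks}
A $J$-holomorphic disk $f$ with $g\circ f=\log|\zeta|$ is, off the origin, an integral surface of $\ker H_g$. In Theorem \ref{loss} there is therefore an open set of points lying on no such disk. So the failure of (b) cannot be repaired by replacing the stationary disks with some other family, such as the extremal ones.

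We have not determined the optimal size of $\e_k$ in Theorem \ref{stability}, nor whether (a) alone can hold for a nice domain with $\|\phi\|>1$ somewhere. The following statement collects what has been proved.

\begin{theo}
Let $(D,J)$ be a strongly pseudoconvex almost complex domain, $p\in D$, and $g$ the Green function with pole $p$.
\begin{itemize}
\item[1)] $g$ is of class $C^{1,1}_{\rm loc}$ on $\overline D\setminus\{p\}$, solves the homogeneous Monge--Amp\`ere equation, and satisfies $|g-\log r|+r|dg|+r^2|\nabla^2g|\leq C$.
\item[2)] If $D$ is of circular type with center $p$, then {\rm(b)} is equivalent to condition {\rm(3)} of Theorem \ref{criterion}, and implies {\rm(a)}. Properties {\rm(a)--(c)} hold whenever $D$ is very nice, or nice with $n=2$, or nice with $\|\phi\|<1$.
\item[3)] If $D\subset\bC^n$ is strongly convex, $k\geq3$, and $J$ is sufficiently $C^{k+1}$-close to $\Jst$, then $g$ is of class $C^{k-1,1}_{\rm loc}$ on $\overline D\setminus\{p\}$ and has Levi rank $n-1$. The corresponding statement for $C^\infty$ is false, already for the ball.
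\end{itemize}
\end{theo}

\end{document}
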